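\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\H{\mathbb{H}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\GL{{\rm GL}}
\def\fp{\mathfrak{p}}
\def\fP{\mathfrak{P}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\sH{\mathcal{H}}
\def\sZ{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Class number relations for real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R29, 11R11, 11F37, 11F67}

\begin{abstract}
The class numbers of imaginary quadratic fields satisfy the recursion of Kronecker and Hurwitz. Their real counterparts $h(d)\log\varepsilon_d$, which appear in the Fourier expansion of a polyharmonic Maass form, satisfy no rational linear relation between different fields. We show that finite relations appear once these numbers are exponentiated and reduced modulo primes. We prove an explicit Kronecker--Hurwitz relation for the units $\varepsilon_d^{h(d)}$, at both split and inert primes, whose correction terms come from the coefficients of square index of the same Maass form. We also describe an elementary system of congruences whose only solutions in totally positive units are the powers of the sequence of class number units. These congruences therefore determine every real quadratic class number from the single value $h(5)=1$.
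\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a classical property of the Hurwitz class numbers $H(n)$. With $H(0)=-1/12$, the relation of Kronecker and Hurwitz reads
\begin{equation}\label{eq:KH}
\sum_{x^2\le 4n}H(4n-x^2)=\sum_{ab=n}\max(a,b).
\end{equation}
It ties together the class numbers of different imaginary quadratic fields, and it reflects the fact that $\sum H(n)q^n$ is the holomorphic part of Zagier's harmonic Maass form of weight $3/2$ \cite{Zag,HZ}.

For a non-square discriminant $d>0$, let $h(d)$ be the number of $\SL_2(\Z)$-classes of primitive binary quadratic forms of discriminant $d$. Let $\varepsilon_d=(t+s\sqrt d)/2$, where $(t,s)$ is the least positive solution of $t^2-ds^2=4$. Define the \emph{class number unit}
\begin{equation}\label{eq:udef}
u_d:=\prod_{f}\varepsilon_{d/f^2}^{\,h(d/f^2)},
\end{equation}
where $f$ runs over the positive integers for which $d/f^2$ is a discriminant. For fundamental $d$ this is simply $\varepsilon_d^{h(d)}$. For square discriminants define
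\begin{equation}\label{eq:usquare}
u_{m^2}:=\prod_{c\bmod m}\frac{m}{(m,c)},
\end{equation}
and put $u_d:=1$ if $d\equiv2,3\pmod4$.

Duke, Imamo\=glu, and T\'oth \cite{DIT} discovered a real quadratic companion to Zagier's form. In the normalization which Ahlgren, Andersen, and Samart \cite[Theorem 1]{AAS} derived from work of Bruinier, Funke, and Imamo\=glu \cite{BFI}, it is a polyharmonic Maass form $\bm Z(\tau)$ of weight $1/2$ whose holomorphic terms of positive index are
\[
\sum_{d>0}\frac{h^*(d)}{\sqrt d}\,q^d,\qquad h^*(d)=\frac1\pi\log u_d .
\]
For square $d$, the formula \eqref{eq:usquare} is a restatement of the evaluation of $h^*(d)$ in \cite[\S5]{AAS}.

It is natural to ask for an analogue of \eqref{eq:KH} for the numbers $h^*(d)$. Taken literally, the question has a negative answer, since fundamental units of distinct real quadratic fields are multiplicatively independent. Holomorphic projection, which proves \eqref{eq:KH}, leads in this setting to infinite series (see \cite{ABS}). Our goal is to show that finite relations do exist in the form of congruences, and that congruences are strong enough to determine the class numbers.

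Suppose that $d$ is not a square and that $r$ is a square root of $d$ in a ring in which $2$ and the integers $f$ in \eqref{eq:udef} are invertible. We write $u_d(r)$ for the result of replacing $\sqrt d$ by $r$ in $u_d$, and we use the same notation for other units of $\Q(\sqrt d)$. If $d=m^2$, and if $r=\pm m$ in a field of characteristic prime to $2m$, then we set $u_d(r):=u_d^{\pm1}$.

\begin{theorem}\label{thm:KH}
Let $M$ be a positive integer, let $p$ be an odd prime, and let $\fp$ be a prime of $\Z[i]$ above $p$.
\begin{enumerate}
\item If $p$ divides $M$ exactly once, then
\begin{equation}\label{eq:realKH}
\prod_{0<x<\sqrt M}u_{M-x^2}(ix)^{24x}\equiv1\pmod{\fp}.
\end{equation}
\item If $p^k\mid M$ and $M$ is not a sum of two integer squares, then \eqref{eq:realKH} holds modulo $\fp^k$, provided that the factors with $p\mid f$ are omitted from \eqref{eq:udef}.
\end{enumerate}
\end{theorem}

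For example, take $M=p=29$, with $i\equiv12\pmod\fp$. The discriminants which occur are $28$, $25$, $20$, $13$, and $4$, and
\[
\prod_{x=1}^5u_{29-x^2}(ix)^x\equiv 9\cdot20^2\cdot24^3\cdot5^4\cdot2^5\equiv i\pmod\fp .
\]
If the two square discriminants are left out, then the product has order $14$. So the relation needs the square-indexed coefficients of $\bm Z(\tau)$.

For an example with an inert prime, take $M=86$ and $p=43$. Let $\lambda:(\Z[i]/43)^\times\to\Z/11\Z$ be the homomorphism with $\lambda(3+i)=1$. For $x=1,3,5,7,9$ the values of $\lambda(\varepsilon_{86-x^2}(ix))$ are $1,1,8,7,10$, so \eqref{eq:realKH} gives
\[
h(85)+3h(77)+40h(61)+49h(37)+90h(5)\equiv0\pmod{11}.
\]
From $h(77)=2$ and $h(61)=h(37)=h(5)=1$ we obtain $h(85)\equiv2\pmod{11}$, and in fact $h(85)=2$.

We turn to the question of whether congruences determine the sequence $u_d$. Let $N$ be an odd prime. An \emph{index of level $N$} is a pair $(d,r)$, where $d>0$ is a non-square discriminant prime to $N$ and $r\in\F_N$ satisfies $r^2=d$. To such a pair we attach the finite formal sum
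\begin{equation}\label{eq:zdef}
z_N(d,r):=\sum_{\substack{b^2-4ac=d\\ ac<0}}\operatorname{sgn}(a)\left[\frac{r-b}{2a}\right]\ \in\ \Z[\P^1(\F_N)].
\end{equation}
If $a\equiv r-b\equiv0\pmod N$ then the point in brackets is read as $-2c/(r+b)$. Neither class groups nor units enter into this definition. A \emph{relation of level $N$} is an identity
\begin{equation}\label{eq:relation}
\sum_j n_j\,z_N(d_j,r_j)=0,\qquad n_j\in\Z .
\end{equation}
There are many of these, since infinitely many indices give vectors in a lattice of finite rank.

\begin{theorem}\label{thm:converse}
For each non-square discriminant $d>0$ let $v_d$ be a totally positive unit of $\Q(\sqrt d)$. The following are equivalent.
\begin{enumerate}
\item For every sufficiently large prime $N$ and every relation \eqref{eq:relation} of level $N$ we have
\begin{equation}\label{eq:vrel}
\prod_j v_{d_j}(r_j)^{12n_j}=1\quad\text{in }\F_N .
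\end{equation}
\item There is an integer $c$ such that $v_d=u_d^{\,c}$ for all $d$.
\end{enumerate}
When these hold, \eqref{eq:vrel} is true for every odd prime $N$.
\end{theorem}

For instance, $z_{11}(5,4)=z_{11}(12,1)=[7]+[8]-[3]-[4]$, and correspondingly $u_5(4)=u_{12}(1)=9$ in $\F_{11}$. Theorem~\ref{thm:converse} assumes no growth condition and no compatibility between $v_d$ and $v_{df^2}$. It shows that $(u_d)$ is the only solution of \eqref{eq:vrel} in totally positive units which begins with $(3+\sqrt5)/2$. Equivalently, if the exponents $h(d)$ in \eqref{eq:udef} are regarded as unknown integers, then the congruences and the value $h(5)=1$ force them to be the class numbers.

We know of no earlier relation of the type \eqref{eq:realKH} and of no earlier characterization like Theorem~\ref{thm:converse}, but the residues of $\varepsilon_d^{h(d)}$ have been studied before. The homomorphism on the homology of $X_0(N)$ which produces them is due to Mazur \cite[II.18]{Maz}. Lecouturier and Wang \cite{LW} related them to even quadratic twists of the Eisenstein quotient. Lecouturier and Maire \cite{LM} constructed forms of weight $3/2$ over finite fields whose coefficients control the vanishing of their discrete logarithms at split primes, and used these to study ray class groups. Discrete logarithms of units take the place of real logarithms in a similar way in \cite{DHRV}. The implication (2)$\Rightarrow$(1) in Theorem~\ref{thm:converse} belongs to this circle of ideas and is easy; the content of the theorem is the converse. Sums like \eqref{eq:zdef} occur in Skoruppa's formulas for Jacobi forms \cite{Sko}.

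The proof of Theorem~\ref{thm:KH} takes place in hyperbolic $3$-space. In the spirit of Hirzebruch and Zagier \cite{HZ} and of Kudla and Millson \cite{KM}, we realize the geodesics of discriminant $M-x^2$ as intersections of two totally geodesic surfaces. We then show that their sum, with weights $x$, is a boundary. The bounding chain comes from a Weyl vector, of the kind which appears in \cite[\S10]{Bor}.

In the next section we set up this geometry, and in Section~\ref{sec:KH} we evaluate the terms of non-square and square discriminant and prove Theorem~\ref{thm:KH}. Section~\ref{sec:levelN} interprets the relations of level $N$ on $X_0(N)$. In Section~\ref{sec:converse} we prove Theorem~\ref{thm:converse} by comparing Hecke algebras at two different levels.

\section{Geodesics and Hermitian forms}\label{sec:geometry}

For an integral form $Q=[a,b,c]$ of discriminant $d>0$, put
\[
A_Q:=\begin{pmatrix}-b&-2c\\2a&b\end{pmatrix}.
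\]
Then $A_Q^2=d$, and $A_{gQ}=gA_Qg^{-1}$ for the action $gQ=Q\circ g^{-1}$ of $\SL_2(\Z)$. Let $v_\pm$ be eigenvectors of $A_Q$ with eigenvalues $\pm\sqrt d$, and let $C_Q$ be the geodesic in the upper half plane $\H$ which runs from $[v_-]$ to $[v_+]$. If $a\ne0$ then $[v_\pm]=(-b\pm\sqrt d)/2a$.

Suppose that $d$ is not a square and that $Q$ has content $f$. Write $\varepsilon_{d/f^2}=\frac12(t+s\sqrt d/f)$. The stabilizer of $Q$ in $\PSL_2(\Z)$ is generated by
\begin{equation}\label{eq:automorph}
\gamma_Q=\tfrac12\left(t+sA_Q/f\right),
\end{equation}
which translates $C_Q$ in the positive direction. If instead $d=m^2$, then the stabilizer is trivial, and the classes are represented by the forms $[0,m,c]$ with $c\bmod m$.

Let $L$ be the lattice of Hermitian matrices
\[
\Phi=[a,b,c,x]:=\begin{pmatrix}a&\frac{b-ix}2\\[2pt] \frac{b+ix}2&c\end{pmatrix},\qquad a,b,c,x\in\Z .
\]
These are the Hermitian forms which take integer values on $\Z[i]^2$. We also write $\Phi=[Q,x]$ with $Q=[a,b,c]$. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form with
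\[
\langle\Phi,\Phi\rangle=-4\det\Phi=b^2+x^2-4ac .
\]
The group $\Gamma:=\GL_2(\Z[i])/\langle i\rangle$ acts on $L$ by $g\Phi=(g^{-1})^*\Phi g^{-1}$ and preserves this form.

We identify hyperbolic space $\H^3$ with the set of rays of positive definite Hermitian matrices. A boundary point $[v]\in\P^1(\C)$ corresponds to the semidefinite matrices with kernel $\C v$, whose pairing with $\Phi$ is a negative multiple of $\Phi(v)=v^*\Phi v$. If $\langle\Phi,\Phi\rangle>0$, then the points orthogonal to $\Phi$ form a plane $P_\Phi$. We orient $P_\Phi$ using the normal vector $\Phi$ and a fixed orientation of $\H^3$. For $e:=[0,0,0,1]$ we have $\langle[Q,x],e\rangle=x$, and $P_e$ is the plane of real matrices, which we identify with $\H$.

Let $O$ be the regular ideal octahedron with vertices $\infty$, $0$, $1$, $1+i$, $i$, and $\frac{1+i}2$. It is classical that the $\Gamma$-translates of $O$ tessellate $\H^3$ (see, for example, \cite{Cre}). The stabilizer of $O$ is its full rotation group, generated by $z\mapsto iz+1$ and $z\mapsto1/(1-z)$. So $\Gamma$ is transitive on pairs consisting of an octahedron and one of its faces.

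We call the vectors in $\Gamma e$ \emph{roots}, and we call their planes \emph{walls}. Note that $-e$ is a root. The plane $P_e$ is tiled by the $\PSL_2(\Z)$-translates of the face $(0,1,\infty)$, so the union of all faces is the union of the walls. An element of $\Gamma$ which fixes $e$ preserves this tiling and its orientation. Hence the stabilizer of $e$ is $\PSL_2(\Z)$.

The center of $O$ is represented by $\rho(O):=[1,-1,1,1]$, which is the unique form taking the value $1$ on primitive vectors for all six vertices. We may therefore define $\rho(gO):=g\rho(O)$ for $g\in\Gamma$. We have $\langle\rho(O),e\rangle=1$. The neighbor of $O$ across $P_e$ is its mirror image, whose center is $[1,-1,1,-1]=\rho(O)-2e$. By transitivity,
\begin{equation}\label{eq:jump}
\text{$\rho$ increases by $2e'$ on crossing the wall $P_{e'}$ into the side where $\langle\cdot,e'\rangle>0$.}
\end{equation}

Now let $M>0$ be a non-square, and let $\Phi\in L$ satisfy $\langle\Phi,\Phi\rangle=M$. Then $P_\Phi$ is not a wall. The octahedra cut $P_\Phi$ into convex polygons, which we call \emph{cells}; some of their vertices may be ideal. The stabilizer $\Gamma_\Phi$ acts faithfully on $P_\Phi$, preserving the orientation and permuting the cells.

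\begin{lemma}\label{lem:finite}
There are finitely many cells modulo $\Gamma_\Phi$.
\end{lemma}

\begin{proof}
It suffices to show that only finitely many $\Phi'\in L$ of norm $M$ have a plane which meets the interior of $O$. Such a form takes both signs on the vertices of $O$. If it takes opposite signs at two adjacent vertices, then after a rotation of $O$ these are $\infty$ and $0$. In that case $ac<0$, and $b^2+x^2-4ac=M$ has finitely many solutions. Otherwise $\Phi'$ takes opposite signs at two opposite vertices and vanishes at the other four, which determines it up to sign.
\end{proof}

A wall $P_{e'}$ meets $P_\Phi$ in a line exactly when $\langle\Phi,e'\rangle^2<M$. Let $R_\Phi$ be the set of roots with $0<\langle\Phi,e'\rangle<\sqrt M$. For $e'\in R_\Phi$, let $C(\Phi,e')$ be the line $P_\Phi\cap P_{e'}$, oriented so that the half of $P_\Phi$ on which $\langle\cdot,e'\rangle>0$ lies to its left.

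If $\Phi=[Q,x]$ with $0<x<\sqrt M$, then $C(\Phi,e)$ coincides with $C_Q$ as a set. The space of real pairs $[Q,x]$ with $x>0$ and $\operatorname{disc}Q>0$ is connected, so the two orientations agree either always or never. We choose the orientation of $\H^3$ so that
\begin{equation}\label{eq:orient}
C([Q,x],e)=C_Q .
\end{equation}

\begin{proposition}\label{prop:stokes}
Let $G$ be an abelian group, and let $\psi:\Gamma_\Phi\to G$ be a homomorphism which is trivial on elements of finite order. Let $\theta$ be a $G$-valued function on the finite and ideal vertices of the cells such that $\theta(\gamma y)=\psi(\gamma)\theta(y)$ for $\gamma\in\Gamma_\Phi$. For an oriented edge $E$ from $y$ to $y'$ put $\omega(E):=\theta(y')/\theta(y)$. Let $\omega(\Phi,e')$ be the product of $\omega(E)$ over the edges of $C(\Phi,e')$, taken modulo the stabilizer of $(\Phi,e')$. Then
\[
\prod_{e'\in\Gamma_\Phi\backslash R_\Phi}\omega(\Phi,e')^{\langle\Phi,e'\rangle}=1 .
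\]
\end{proposition}

\begin{proof}
The function $\omega$ is $\Gamma_\Phi$-invariant. The stabilizer of a cell is a finite group of rotations of that polygon, so $\Gamma_\Phi$ acts freely on oriented edges. All products over $E$ below are taken over the orbits of oriented edges, which are finite in number by Lemma~\ref{lem:finite}.

For an oriented edge $E$, let $O_E$ be the octahedron containing the cell on its left, and define
\[
n(E):=\left\lfloor\tfrac12\langle\Phi,\rho(O_E)\rangle\right\rfloor .
\]
Modulo the stabilizer of a cell, the positively oriented boundary of the cell is a path from a vertex $y$ to $\gamma y$, where $\gamma$ has finite order. The product of $\omega$ along this path is $\psi(\gamma)=1$. Since $n(E)$ depends only on the cell to the left of $E$, we conclude that
\begin{equation}\label{eq:cells}
\prod_E\omega(E)^{n(E)}=1 .
\end{equation}

Let $m(E)$ be the sum of $\langle\Phi,e'\rangle$ over those $e'\in R_\Phi$ for which $C(\Phi,e')$ contains $E$ with its given orientation. The product in the proposition equals $\prod_E\omega(E)^{m(E)}$. Write $\overline E$ for the reversed edge. In passing from the right of $E$ to its left we cross exactly the walls which contain $E$, so \eqref{eq:jump} gives
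\[
n(E)-n(\overline E)=m(E)-m(\overline E).
\]
Thus $m-n$ is unchanged by reversal, while $\omega(\overline E)=\omega(E)^{-1}$. If $E$ and $\overline E$ lie in different orbits, then their contributions to $\prod_E\omega(E)^{m(E)-n(E)}$ cancel. If $\overline E=\gamma E$, then $\gamma$ has order two and $\omega(E)=\psi(\gamma)=1$. The proposition now follows from \eqref{eq:cells}.
\end{proof}

\section{Units, square discriminants, and the proof of Theorem~\ref{thm:KH}}\label{sec:KH}

We treat the two parts of the theorem together, taking $k=1$ in part (1). In both cases $M$ is not a square. Let $\Phi\in L$ have norm $M$, and suppose that $\Phi\notin pL$. This is automatic in part (1).

Over the local ring $\Z[i]/\fp^k$, the matrix $\Phi$ has determinant zero and has a unit entry. Its kernel is therefore generated by a single unimodular vector $\kappa$. If $\gamma\in\GL_2(\Z[i])$ fixes $\Phi$, then $\gamma\kappa=\lambda(\gamma)\kappa$ for a unit $\lambda(\gamma)$. We obtain a homomorphism
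\[
\psi:=\lambda^{24}:\Gamma_\Phi\to G:=(\Z[i]/\fp^k)^\times .
\]
Suppose that $\gamma$ has finite order $n$ in $\Gamma$. Then $n\mid12$ and $\gamma^n$ is scalar, so $(\lambda(\gamma)^2/\det\gamma)^n=1$. Since $(\det\gamma)^4=1$, it follows that $\psi(\gamma)=1$.

We next define $\theta$. A finite vertex has finite stabilizer, so we may choose $\theta$ arbitrarily on one finite vertex in each orbit and extend it by $\theta(\gamma y)=\psi(\gamma)\theta(y)$. If there is an ideal vertex, then moving it to $\infty$ gives $a=0$ and $M=b^2+x^2$. So ideal vertices occur only in part (1), where $\Z[i]/\fp$ is a field. Represent such a vertex by a primitive vector $v\in\Z[i]^2$, and put
\begin{equation}\label{eq:theta}
\theta([v]):=\begin{cases}\mu^{24}&\text{if }v\equiv\mu\kappa\pmod\fp,\\ \det(\kappa,v)^{-24}&\text{if $v$ and $\kappa$ are independent modulo $\fp$.}\end{cases}
\end{equation}
Since $\det(\kappa,\gamma v)=\lambda(\gamma)^{-1}\det\gamma\,\det(\kappa,v)$, we have $\theta([\gamma v])=\psi(\gamma)\theta([v])$ in both cases. Rescaling $\kappa$ multiplies all of the values \eqref{eq:theta} by the same constant.

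We apply Proposition~\ref{prop:stokes} to a representative $\Phi$ of each $\Gamma$-orbit and multiply the results. This gives a product over the $\Gamma$-orbits of pairs $(\Phi,e')$ with $e'\in R_\Phi$. Each orbit contains a pair $([Q,x],e)$, where $0<x<\sqrt M$ and where the form $Q$ of discriminant $d=M-x^2$ is unique up to $\PSL_2(\Z)$. Let $f$ be the content of $Q$. If $p\mid f$ then $p\mid x$, so the condition $[Q,x]\notin pL$ is equivalent to $p\nmid f$. Therefore
\begin{equation}\label{eq:total}
\prod_{0<x<\sqrt M}\ \prod_{\substack{Q\bmod\PSL_2(\Z)\\ \operatorname{disc}Q=M-x^2,\ p\nmid f}}\omega([Q,x],e)^x=1 .
\end{equation}
To evaluate the factors we use the identity
\[
\begin{pmatrix}0&-2\\2&0\end{pmatrix}[Q,x]=A_Q-ix,
\]
which shows that
\begin{equation}\label{eq:eigen}
A_Q\kappa\equiv ix\,\kappa\pmod{\fp^k}.
\end{equation}

Suppose first that $d$ is not a square. By \eqref{eq:orient}, the edges which contribute to $\omega([Q,x],e)$ form a path from a vertex $y$ to $\gamma_Qy$. From \eqref{eq:automorph} and \eqref{eq:eigen} we obtain
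\[
\omega([Q,x],e)=\psi(\gamma_Q)=\varepsilon_{d/f^2}(ix)^{24},
\]
where as usual $ix$ is substituted for $\sqrt d$. There are $h(d/f^2)$ classes of content $f$. So the inner product in \eqref{eq:total} is $u_d(ix)^{24}$, with the factors $p\mid f$ omitted. In part (1) there are no such factors.

Suppose now that $d=m^2$, so that we are in part (1). Since $p$ divides $M=m^2+x^2$ exactly once, we have $p\nmid m$, and $ix\equiv\pm m\pmod\fp$ for a unique sign. We may take $Q=[0,m,c]$. Primitive eigenvectors of $A_Q$ are given by
\[
v_-=\begin{pmatrix}1\\0\end{pmatrix},\qquad v_+=\frac1{(m,c)}\begin{pmatrix}-c\\m\end{pmatrix},\qquad\text{with}\quad\det(v_-,v_+)=\frac m{(m,c)} .
\]
The line $C_Q$ is a finite union of edges which joins the ideal vertices $[v_-]$ and $[v_+]$. By \eqref{eq:eigen} we may take $\kappa=v_\pm$, with the sign found above. Then \eqref{eq:theta} gives
\[
\omega([Q,x],e)=\frac{\theta([v_+])}{\theta([v_-])}=\left(\frac m{(m,c)}\right)^{\pm24}.
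\]
By \eqref{eq:usquare}, the product over $c\bmod m$ is again $u_d(ix)^{24}$. Thus \eqref{eq:total} is the assertion of Theorem~\ref{thm:KH}. \qed

\section{Relations of level $N$}\label{sec:levelN}

Let $N$ be an odd prime. We write the open modular curve as
\[
Y_0(N)=\PSL_2(\Z)\backslash\left(\H\times\P^1(\F_N)\right),
\]
where $\Gamma_0(N)$ is the stabilizer of $(1:0)$. Let $\sH:=H_1(X_0(N),\Z)$, and let $\sH^+$ be the subgroup fixed by the involution $z\mapsto-\overline z$.

Let $(d,r)$ be an index of level $N$. For a form $Q$ of discriminant $d$, let $P_Q\in\P^1(\F_N)$ be the eigenline of $A_Q$ modulo $N$ with eigenvalue $r$. This is the point which appears in \eqref{eq:zdef}. It is fixed by $\gamma_Q$, so $\langle\gamma_Q\rangle\backslash C_Q\times\{P_Q\}$ defines a closed curve on $Y_0(N)$. Let
\[
Z_N(d,r)\in\sH
\]
be the sum of the classes of these curves over all $Q$ of discriminant $d$, primitive or not, modulo $\PSL_2(\Z)$. The involution permutes the oriented curves according to $[a,b,c]\mapsto[-a,b,-c]$. Hence $Z_N(d,r)\in\sH^+$.

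\begin{lemma}\label{lem:manin}
We have $\sum n_jz_N(d_j,r_j)=0$ if and only if $\sum n_jZ_N(d_j,r_j)=0$.
\end{lemma}

\begin{proof}
The geodesic $C_Q$ crosses the imaginary axis exactly when $ac<0$, and it does so from left to right exactly when $a>0$. So, up to a fixed sign, the coefficient of $[P]$ in $z_N(d,r)$ is the intersection number of our cycle with the path $(0,i\infty)\times\{P\}$. These paths are the Manin symbols. They span $H_1(X_0(N),\text{cusps};\Q)$ by \cite{Man}, and this space is dual to $H_1(Y_0(N),\Q)$. Thus the first condition says that the corresponding combination of cycles vanishes in $H_1(Y_0(N),\Q)$.

The kernel of $H_1(Y_0(N),\Q)\to\sH\otimes\Q$ is spanned by loops around the two cusps, on which the involution acts by $-1$. Since our cycles are invariant and $\sH$ is torsion-free, the lemma follows.
\end{proof}

The group $\sH$ is the abelianization of $\Gamma_0(N)$ modulo the parabolic elements and the elements of finite order \cite{Man}. The eigenvalues of such elements are twelfth roots of unity, so there is a homomorphism
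\[
\Psi:\sH\to\F_N^\times,\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto a^{12}.
\]
Here $a$ is the eigenvalue on the line $(1:0)$. By \eqref{eq:automorph}, the eigenvalue of $\gamma_Q$ on $P_Q$ is $\varepsilon_{d/f^2}(r)$. Therefore
\begin{equation}\label{eq:Psi}
\Psi(Z_N(d,r))=u_d(r)^{12}.
\end{equation}
With Lemma~\ref{lem:manin}, this proves \eqref{eq:vrel} for $v_d=u_d^{\,c}$ and every odd prime $N$.

Let $\T=\T_N$ be the ring of endomorphisms of $\sH$ generated by the Hecke operators $T_p$ for $p\neq N$ and by the Fricke involution $w$. Let $\sZ\subseteq\sH^+$ be the subgroup generated by all of the classes $Z_N(d,r)$.

\begin{lemma}\label{lem:hecke}
The group $\sZ$ is a $\T$-module on which $w=-1$. If $(D,r)$ is an index of level $N$ with $D$ fundamental, and if $(m,N)=1$, then
\begin{equation}\label{eq:Tm}
T_mZ_N(D,r)=\sum_{g\mid m}\left(\frac D{m/g}\right)Z_N(Dg^2,rg).
\end{equation}
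The classes \eqref{eq:Tm} generate $\sZ$ as a group.
\end{lemma}

\begin{proof}
On $\Gamma_0(N)\backslash\H$, the cycle $Z_N(d,r)$ is formed from the $Q$ with $P_Q=(1:0)$, that is, with $N\mid a$ and $b\equiv-r\pmod N$. The involution $w$ carries $C_{[a,b,c]}$ to $C_{[Nc,-b,a/N]}$, while $C_{-Q}$ is $C_Q$ reversed. Hence $wZ_N(d,r)=Z_N(d,-r)=-Z_N(d,r)$.

Let $p\ne N$ be prime. For a form $Q'$ of discriminant $dp^2$, the multiplicity of its geodesic in $T_pZ_N(d,r)$ is the number of sublattices of index $p$ in $\Z^2$ on which $Q'$ is divisible by $p^2$. This number is $1$, $1+\big(\frac dp\big)$, or $1+p$, according as the $p$-adic valuation of the content of $Q'$ is $0$, $1$, or at least $2$. So
\[
T_pZ_N(d,r)=Z_N(dp^2,rp)+\Big(\frac dp\Big)Z_N(d,r)+p\,Z_N(d/p^2,r/p),
\]
where the last term is zero unless $d/p^2$ is a discriminant. This gives the first claim, and \eqref{eq:Tm} follows by induction. The last claim follows from \eqref{eq:Tm} by M\"obius inversion.
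\end{proof}

\section{The Eisenstein ideal and the proof of Theorem~\ref{thm:converse}}\label{sec:converse}

Let $\ell\ge5$ be prime, and let $N\equiv1\pmod\ell$ be prime. Fix a surjective homomorphism $\log_N:\F_N^\times\to\F_\ell$. Let $I\subseteq\T_N$ be the ideal generated by $1+w$ and by the operators
\[
\eta_p:=T_p-p-1\qquad(p\ne N).
\]
Then $\fP=\fP_N:=(I,\ell)$ is a maximal ideal with residue field $\F_\ell$. A subscript $\fP$ will denote completion. To each maximal ideal $\fm\subseteq\T_N$ containing $\ell$ is attached a semisimple two-dimensional Galois representation $\rho_\fm$ over $\T_N/\fm$. It is unramified outside of $\ell N$, and Frobenius at $p\nmid \ell N$ has trace $T_p$ and determinant $p$.

We require the following results of Mazur and Ribet.
\begin{enumerate}
\item[(A)] If $\fm\ne\fP$ then $\rho_\fm$ is irreducible \cite[II.14.1--14.2]{Maz}. It is then ramified at $N$, since otherwise it would arise in weight $2$ and level $1$ by \cite[Theorem 1.1]{Rib}.
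\item[(B)] The map $\log_N\circ\Psi$ induces an isomorphism $\sH^+/\fP\sH^+\cong\F_\ell$ \cite[II.18.8]{Maz}.
\item[(C)] There is an isomorphism $I_\fP/\fP I_\fP\cong\F_\ell$ which takes $\eta_p$ to $(p-1)\log_Np$ for every prime $p\neq N$ \cite[II.18.9--18.10]{Maz}.
\end{enumerate}

The next lemma says that, modulo $\ell$, the Hecke algebras of two such levels have nothing in common except the Eisenstein system of eigenvalues. It also excludes infinitesimal deformations of that system.

\begin{lemma}\label{lem:twolevels}
Let $N$ and $N'$ be distinct primes which are $1$ modulo $\ell$. Let $R$ be the polynomial ring over $\Z$ in variables $T_p$ for $p\nmid NN'$. Let $B$ be the quotient of $R$ by the ideal generated by $\ell$ and by the kernels of the maps $R\to\T_N$ and $R\to\T_{N'}$. Then $T_p=p+1$ in $B$ for all $p\nmid NN'$.
\end{lemma}

\begin{proof}
The ring $B$ is finite, and we may assume that it is not zero. Let $\fn$ be a maximal ideal of $B$. Since $\T_N$ and $\T_{N'}$ are integral over the images of $R$, they have maximal ideals above $\fn$. For any such ideals $\fm$ and $\fm'$, the representations $\rho_\fm$ and $\rho_{\fm'}$ become isomorphic over $\overline\F_\ell$ by the theorems of Chebotarev and Brauer--Nesbitt. Both are therefore unramified at $N$ and $N'$, and (A) gives $\fm=\fP_N$ and $\fm'=\fP_{N'}$. It follows that $B$ is local, and that $\fP=\fP_N$ is the only maximal ideal of $\T_N$ above $\fn$.

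Let $R_N$ be the image of $R$ in $\T_N$. By what we have just shown, the completion of $R_N$ at the ideal corresponding to $\fn$ embeds in $(\T_N)_\fP$. By Dirichlet's theorem there is a prime $p_0\nmid\ell NN'$ with
\[
p_0\not\equiv1\pmod\ell,\qquad\log_Np_0\ne0,\qquad\log_{N'}p_0=0 .
\]
By (C) and Nakayama's lemma, $\eta_{p_0}$ generates $I_\fP$. So the maximal ideal of $(\T_N)_\fP$ is $(\ell,\eta_{p_0})$, and $(\T_N)_\fP=\Z_\ell[\eta_{p_0}]$. The embedding is therefore onto, and $B$ is a quotient of $(\T_N)_\fP$. The image of $I_\fP$ in $B$ is the ideal $J$ generated by all $\eta_p$ with $p\nmid NN'$, and $J=\eta_{p_0}B$.

By symmetry, $B$ is also a quotient of the Eisenstein completion of $\T_{N'}$, and $J$ is the image of the Eisenstein ideal there. Since $\log_{N'}p_0=0$, (C) at level $N'$ shows that $\eta_{p_0}\in\fn J$. Hence $J=\fn J$, and $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
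After \eqref{eq:Psi} it remains to show that (1) implies (2). The unit $u_5=\varepsilon_5$ generates the totally positive units of $\Q(\sqrt5)$, so $v_5=u_5^{\,c}$ for some $c\in\Z$. Replacing $v_d$ by $v_du_d^{-c}$, we may assume that $v_5=1$. We must show that $v_d=1$ for all $d$.

Fix a fundamental discriminant $D>1$. Since $\varepsilon_D$ generates the totally positive units of $\Q(\sqrt D)$, there are integers $k_D(m)$ with $v_{Dm^2}=\varepsilon_D^{k_D(m)}$. Put
\[
b_D(m):=\sum_{g\mid m}\left(\frac D{m/g}\right)k_D(g).
\]
Let $\ell\ge5$ be prime, and let $N\equiv1\pmod\ell$ be a sufficiently large prime. By (1) and Lemma~\ref{lem:manin} there is a homomorphism
\[
\varphi_N:\sZ\to\F_\ell,\qquad Z_N(d,r)\mapsto\log_Nv_d(r).
\]
If $(D,r)$ is an index of level $N$, then \eqref{eq:Tm} gives
\begin{equation}\label{eq:phi}
\varphi_N\left(T_mZ_N(D,r)\right)=b_D(m)\log_N\varepsilon_D(r)\qquad\text{for }(m,N)=1 .
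\end{equation}

The units $\varepsilon_5$ and $\varepsilon_D$ are not $\ell$th powers in their quadratic fields. Hence they are not $\ell$th powers in $K:=\Q(\sqrt5,\sqrt D,\zeta_\ell)$, whose degree is prime to $\ell$. A group is not the union of two proper subgroups, so some automorphism of $K(\varepsilon_5^{1/\ell},\varepsilon_D^{1/\ell})$ over $K$ moves both radicals. By Chebotarev's theorem there are infinitely many primes $N$ which split completely in $K$ and which have indices $(5,r_0)$ and $(D,r)$ with
\begin{equation}\label{eq:goodN}
\log_N\varepsilon_5(r_0)\ne0,\qquad\log_N\varepsilon_D(r)\ne0 .
\end{equation}

We first claim that
\begin{equation}\label{eq:sigma}
b_D(m)=\sigma(m)\,b_D(1)\qquad\text{for all }m\ge1,
\end{equation}
where $\sigma(m)$ is the sum of the divisors of $m$. Choose two large primes $N$ and $N'$ as in \eqref{eq:goodN}. The ring $R$ of Lemma~\ref{lem:twolevels} has a $\Z$-basis consisting of the elements $T_m$ with $(m,NN')=1$, defined by the usual Hecke relations. Let $\beta:R\to\F_\ell$ be the linear map with $\beta(T_m)=b_D(m)$. By \eqref{eq:phi} and \eqref{eq:goodN}, $\beta$ vanishes on the kernels of $R\to\T_N$ and $R\to\T_{N'}$. So $\beta$ factors through $B$, in which $T_m=\sigma(m)$. This proves \eqref{eq:sigma} modulo $\ell$ for $(m,NN')=1$. Since $\ell$, $N$, and $N'$ may be taken arbitrarily large, the claim follows.

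Now take any $\ell\ge5$ and a large prime $N$ as in \eqref{eq:goodN}. Since \eqref{eq:sigma} holds for every fundamental discriminant, \eqref{eq:phi} and Lemma~\ref{lem:hecke} show that $\varphi_N$ vanishes on $\eta_p\sZ$ for each $p\ne N$. Moreover $(1+w)\sZ=0$. Hence $\varphi_N$ factors through $\sZ/\fP\sZ$.

By \eqref{eq:Psi}, \eqref{eq:goodN}, and (B), the class $Z_N(5,r_0)$ generates $\sH^+/\fP\sH^+$. By Nakayama's lemma it generates $\sH^+_\fP$. It therefore generates the submodule $\sZ_\fP$ in which it lies, and so it spans $\sZ/\fP\sZ$ over $\F_\ell$. But
\[
\varphi_N(Z_N(5,r_0))=\log_Nv_5(r_0)=0 .
\]
Thus $\varphi_N=0$, and \eqref{eq:phi} and \eqref{eq:goodN} show that $\ell\mid b_D(1)$. As this holds for every $\ell\ge5$, we have $b_D(1)=0$. By \eqref{eq:sigma} and M\"obius inversion, $k_D(m)=0$ for all $m$. Since $D$ was arbitrary, the theorem follows.
\end{proof}

We end by noting the limits of these results. They give no new information about the size of $h(d)$ or $\varepsilon_d$. They also depend on the fact that the numbers $\pi h^*(d)$ are logarithms of algebraic numbers. No such description is known for the traces of cycle integrals of the non-constant modular functions in \cite{DIT} and \cite{AAS}, and we have not found relations for those traces.

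\end{document}
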